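\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}

\newcommand{\BBB}{\mathcal{B}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\WWW}{\mathcal{W}}
\newcommand{\Wlin}{\mathcal{W}_{\mathrm{lin}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rk}{\operatorname{rk}}

\title{Characterising minimal classes of unbounded clique-width\\ in the grid framework}
\author{Claude}
\date{Autonomous unpublished manuscript}

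\begin{document}
\maketitle

\begin{abstract}
Brignall and Cocks associate a hereditary graph class $\GGG^\delta$ with each triple $\delta=(\alpha,\beta,\gamma)$ describing edges on an infinite grid of vertices. They give a sufficient condition for $\GGG^\delta$ to be minimal of unbounded clique-width, and conjecture that it is necessary. We disprove this conjecture. We give a weaker sufficient condition, and prove that it is necessary unless three rows of the grid already generate $\GGG^\delta$. We do the same for linear clique-width.

It follows that every class of bounded clique-width is contained in a minimal class of unbounded clique-width, and that such a minimal class need not be minimal of unbounded linear clique-width. The three-row exception does occur. It includes the power graphs, which were thought to lie outside the framework, and new minimal classes defined by irrational rotations.
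\end{abstract}

\section{Introduction}

A hereditary class of graphs is \emph{minimal of unbounded clique-width}, or \emph{minimal}, if its clique-width is unbounded but that of every proper hereditary subclass is bounded. The first two examples are due to Lozin~\cite{lozin}. More were found by Atminas, Brignall, Lozin and Stacho~\cite{abls}, by Collins, Foniok, Korpelainen, Lozin and Zamaraev~\cite{collins}, and by Brignall and Cocks~\cite{bc1}. Dawar and Sankaran~\cite{ds} showed that the \emph{power graphs} of Lozin, Razgon and Zamaraev~\cite{lrz} also form a minimal class.

Brignall and Cocks~\cite{bc2} placed all these examples, apart from the power graphs, in one framework. The class $\GGG^\delta$ consists of the finite induced subgraphs of a graph on an infinite grid. In the triple $\delta=(\alpha,\beta,\gamma)$, the word $\alpha$ gives the edges between consecutive columns, the set of \emph{bonds} $\beta$ gives those between non-consecutive columns, and the word $\gamma$ gives those within columns. Their main theorem is that $\GGG^\delta$ is minimal, for both clique-width and linear clique-width, if $\delta$ belongs to a set $\Delta_{min}$. Membership requires that a parameter $\NNN^\delta$ be unbounded, that $\delta$ satisfy a recurrence condition, and that a parameter $\MMM^\beta$ of the bonds be bounded. They conjecture that $\GGG^\delta$ is minimal only if $\delta\in\Delta_{min}$. The framework has since been used in the study of well-quasi-ordering~\cite{dmt}, but we know of no later progress on its minimal classes.

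We show that the conjecture is false, and find what should replace it. Call $\delta$ \emph{flat} if every graph in $\GGG^\delta$ occurs in the first three rows of the grid. Our main result, Theorem~\ref{main}, is that the following conditions are sufficient for $\GGG^\delta$ to be minimal, and are necessary whenever $\delta$ is not flat. (The definitions are in Section~\ref{prelim}.)
\begin{enumerate}[(a)]
\item $\NNN^\delta$ is unbounded.
\item After the removal of a possible initial \emph{fold}, $\delta$ is \emph{$\KKK$-bounded recurrent}: an interval of columns that avoids a given factor of $\delta$ has boundedly many neighbourhoods in a whole row.
\item $\WWW^\beta$ is bounded. This parameter measures the bonds along an arbitrary binary tree, whereas $\MMM^\beta$ reads the columns from left to right.
\end{enumerate}
A linear version of (c) gives the same result for linear clique-width. Every triple in $\Delta_{min}$ satisfies these conditions. Moreover, when $\MMM^\beta$ is bounded, the conjecture is true once the fold is removed (Corollary~\ref{cor-M}).

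Condition (c) allows far more than a bound on $\MMM^\beta$. We deduce that a hereditary class has bounded clique-width if and only if it is a proper subclass of a minimal class (Theorem~\ref{universal}). This may be compared with a theorem of Alecu, Bonnet, Bureo Villafana and Trotignon~\cite{abbt}: for each $t$, there is a class of unbounded treewidth in which excluding any graph of treewidth at most $t$ bounds the treewidth. We also obtain a minimal class that is not minimal of unbounded linear clique-width. This contrasts with the classes given by $\Delta_{min}$, and we know of no earlier example. Table~\ref{table} lists four kinds of counterexample to the conjecture.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|l|}
\hline
\textbf{Class} & $\alpha$ & $\beta$ & $\gamma$ & \textbf{Feature}\\ \hline
Containing all cographs & $2^\infty$ & nested & $0^\infty$ & $\WWW^\beta$ bounded, $\MMM^\beta$ not\\ \hline
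Power graphs & $0^\infty$ & $q(x)=q(y)$ & $1^\infty$ & flat\\ \hline
Rotation by $\theta$ & $2^\infty$ & $\|(x-y)\theta\|<\theta$ & $1^\infty$ & flat, translation invariant\\ \hline
Folded & $2(30)^\infty$ & $\emptyset$ & $0^\infty$ & not recurrent\\ \hline
\end{tabular}
\caption{Minimal classes $\GGG^\delta$ with $\delta\notin\Delta_{min}$; see Section~\ref{examples}.}\label{table}
\end{table}

The second and third rows show that flat triples must be excepted. We do not classify the flat triples that give minimal classes. However, Proposition~\ref{notflat} rules out flatness in two broad situations, one being that the bonds contain no large complete bipartite subgraph.

Section~\ref{unbounded} gives two ways in which a subclass of $\GGG^\delta$ can have unbounded clique-width. In Section~\ref{minimal} we prove sufficiency by adapting the veins and panels of~\cite{bc2} to tree-like decompositions, and we prove necessity by determining how one grid can embed in another. Section~\ref{examples} contains the examples, and Section~\ref{conclude} the remaining questions.

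\section{Preliminaries}\label{prelim}

\subsection{Graphs and rank-width}

Graphs are simple, and we write $u\sim v$ for adjacency. Embeddings and $H$-freeness refer to induced subgraphs. An interval of columns is a finite interval of $\N=\{1,2,\dots\}$. All ranks are over the two-element field. For disjoint vertex sets $A$ and $B$, we write $\rk(A,B)$ for the rank of the adjacency matrix between them. A matrix of rank $r$ has between $r$ and $2^r$ distinct rows.

A \emph{decomposition} of a finite set $V$ is a rooted binary tree with leaf set $V$. Its \emph{clusters} are the sets of leaves below its nodes. It is \emph{linear} if its clusters are the singletons and the initial segments of an ordering of $V$. A (linear) decomposition restricts to a (linear) decomposition of any subset, whose clusters are the non-empty traces of the old ones. The \emph{width} of a decomposition of the vertex set $V$ of a graph is the maximum of $\rk(A,V\setminus A)$ over its clusters $A$. The \emph{(linear) rank-width} is the least width of a (linear) decomposition. We use clique-width only through the following result.

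\begin{thm}[Oum and Seymour~\cite{os}; Ganian~\cite{ganian}]
A class has bounded clique-width if and only if it has bounded rank-width. It has bounded linear clique-width if and only if it has bounded linear rank-width.
\end{thm}

Descending from the root, always to the heavier child, gives the following.

\begin{obs}\label{balanced}
If the elements of $V$ have non-negative weights with total $m>0$, none exceeding $m/3$, then every decomposition of $V$ has a cluster of weight between $m/3$ and $2m/3$.
\end{obs}

\subsection{The classes $\GGG^\delta$}

Let $\alpha$ and $\gamma$ be infinite words over $\{0,1,2,3\}$ and $\{0,1\}$ respectively, and let $\beta$ be a symmetric set of pairs $(x,y)\in\N^2$ with $|x-y|>1$. For $\delta=(\alpha,\beta,\gamma)$, the graph $\PPP^\delta$ has a vertex $v_{x,j}$ in column $x$ and row $j$ for all $x,j\in\N$. Its edges are as follows.
\begin{enumerate}[(a)]
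\item $v_{x,j}\sim v_{x+1,k}$ if and only if $j=k$, $j\ne k$, $j\ge k$ or $j<k$, according as $\alpha_x$ is $0$, $1$, $2$ or $3$.
\item For $|x-y|>1$, $v_{x,j}\sim v_{y,k}$ if and only if $(x,y)\in\beta$.
\item For $j\ne k$, $v_{x,j}\sim v_{x,k}$ if and only if $\gamma_x=1$.
\end{enumerate}
We write $C_x$ for column $x$, and $C_Q$ for the union of the columns in $Q$. The \emph{grid} $H^\delta(Q,m)$ is the subgraph induced on the columns $Q$ and the rows $[1,m]$. We call $\{x,x+1\}$ \emph{link $x$}. It is a \emph{matching link} if $\alpha_x\in\{0,1\}$ and a \emph{chain link} otherwise.

The class $\GGG^\delta$ consists of the finite induced subgraphs of $\PPP^\delta$, and $\TTT^\delta$ consists of those of its first three rows. Thus $\delta$ is \emph{flat} if $\GGG^\delta=\TTT^\delta$. The \emph{bond-graph} is $(\N,\beta)$, and $\BBB^\beta$ is the class of its finite induced subgraphs. We have $\BBB^\beta\subseteq\GGG^\delta$, since one can choose a vertex in each of finitely many columns with no edge across any link.

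Define the \emph{two-row matrix} $T$ by setting $T(x,y)=1$ if $v_{x,1}\sim v_{y,2}$, and $T(x,y)=0$ otherwise. The pair $(T(x,x+1),T(x+1,x))$ is $(0,0)$, $(1,1)$, $(0,1)$ or $(1,0)$ according as $\alpha_x$ is $0$, $1$, $2$ or $3$. Hence $T$ determines $\delta$, and
\begin{align}
v_{x,j}\sim v_{y,k}&\iff T(x,y)=1 \qquad\text{whenever } j<k,\label{e1}\\
v_{x,j}\sim v_{x+1,j}&\iff T(x,x+1)=0,\label{e2}\\
T(x,y)\ne T(y,x)&\iff \{x,y\}\text{ is a chain link.}\label{e3}
\end{align}
A \emph{factor} of $\delta$ is a matrix $T[Q,Q]$, where $Q$ is an interval. A factor $f$ \emph{occurs in} $Q$ if $f=T[J,J]$ for some interval $J\subseteq Q$; otherwise $Q$ \emph{avoids} $f$. The triple is \emph{recurrent} if every factor occurs infinitely often. It is \emph{almost periodic} if each factor occurs in every sufficiently long interval. A \emph{tail} of $\delta$ is obtained by deleting finitely many initial columns.

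\subsection{Parameters of a triple}\label{params}

For an interval $Q$, let $\NNN^\delta(Q)$ and $\KKK^\delta(Q)$ be the numbers of distinct rows of $T[Q,Q]$ and $T[Q,\N]$, and let $\nu(Q)$ and $\kappa(Q)$ be the ranks of these two matrices. We say that $\NNN^\delta$ is \emph{unbounded} if $\NNN^\delta([1,n])$ is unbounded, or equivalently if $T$ has infinite rank. This holds whenever there are infinitely many chain links, since $T+T^{\top}$ then has infinite rank by~\eqref{e3}.

We call $\delta$ \emph{$\KKK$-bounded recurrent} if, for each factor $f$, the value $\KKK^\delta(Q)$ is bounded over the intervals $Q$ that avoid $f$. If $\NNN^\delta$ is unbounded, this implies that $\delta$ is recurrent. Almost periodic triples are $\KKK$-bounded recurrent, and so are tails of $\KKK$-bounded recurrent triples.

For $A\subseteq[1,n]$, a \emph{boundary link} of $A$ is a link within $[1,n]$ that has exactly one column in $A$. Let $\lambda_n(A)$ be the number of boundary links plus the value of $\rk(A,[1,n]\setminus A)$ in the bond-graph. Define
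\[\WWW^\beta(n)=\min_{\text{decompositions of }[1,n]}\ \max_{\text{clusters }A}\ \lambda_n(A),\]
and define $\Wlin^\beta(n)$ in the same way using linear decompositions. Restricting a decomposition to a subinterval does not increase this maximum. Deleting $p$ initial columns changes each of these parameters by a bounded amount. So $\NNN^\delta$, $\WWW^\beta$ and $\Wlin^\beta$ are each bounded for $\delta$ if and only if they are bounded for a given tail.

We now recall the conditions of~\cite{bc2}. The parameter $\MMM^\beta(n)$ is the maximum, over $m<n$, of the number of distinct neighbourhoods that elements of $[1,m]$ have in $[m+1,n]$ in the bond-graph. The natural ordering shows that $\Wlin^\beta(n)\le\MMM^\beta(n)+2$. The triple is \emph{$\NNN$-bounded recurrent} if it is recurrent and, for each factor $f$, the value $\NNN^\delta(Q)$ is bounded over the intervals avoiding $f$. (The definition in~\cite{bc2} uses the intervals spanned by consecutive disjoint occurrences of $f$. This is equivalent, since adding a column to $Q$ increases $\nu(Q)$ by at most $2$.) Finally, $\delta\in\Delta_{min}$ if $\NNN^\delta$ is unbounded, $\delta$ is $\NNN$-bounded recurrent and $\MMM^\beta$ is bounded.

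\subsection{Folds}

Suppose that $\delta$ has a chain link. Let link $c-1$ be the first one, and put $\pi(y)=c+|y-c|$. We say that $\delta$ \emph{folds} if
\begin{equation}\label{efold}
T(y,z)=T(\pi(y),\pi(z))\qquad\text{for all }y,z\in\N.
\end{equation}
In this case let $\bar\delta$ be the tail starting at column $c$. In all other cases, including when there is no chain link, let $\bar\delta=\delta$.

\begin{lemma}\label{fold}
We have $\GGG^{\bar\delta}=\GGG^\delta$, and $\bar\delta$ does not fold.
\end{lemma}
\begin{proof}
We may assume that $\delta$ folds. For some $\varepsilon=\pm1$ to be chosen, send $v_{y,j}$ to $v_{y,3j}$ if $y\ge c$, and to $v_{\pi(y),3j+\varepsilon}$ if $y<c$. This map is injective. By \eqref{e1} and \eqref{efold} it preserves adjacency and non-adjacency between different rows.

Now consider $v_{y,j}$ and $v_{z,j}$ with $y<z$. There is nothing to check if $y\ge c$. If $z<c$, then $|\pi(y)-\pi(z)|=|y-z|$ and $T(y,z)$ is equal to $T(z,y)$, so \eqref{e2} and \eqref{efold} apply. If $y<c\le z$, the adjacency of the images is $T(y,z)$ for $\varepsilon=-1$ and $T(z,y)$ for $\varepsilon=1$. Both values are correct unless $(y,z)=(c-1,c)$. For that pair they differ, and we choose $\varepsilon$ to give the correct one. Thus $\PPP^\delta$ embeds in $\PPP^{\bar\delta}$, and the classes are equal.

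By \eqref{e3} and \eqref{efold}, link $c$ is a chain link, because $\pi(c-1)=c+1$. Link $c+1$ is a matching link, because its entries are those of the non-consecutive pair $\{c-1,c+2\}$. So in any triple that folds, the first chain link is immediately followed by a second, and this is not so in $\bar\delta$.
\end{proof}

\section{Subclasses of $\GGG^\delta$ with unbounded clique-width}\label{unbounded}

This section gives the two obstructions behind conditions (b) and (c). The first lies in three rows of the grid. The second lies in an interval of columns together with one further row.

\subsection{Three rows and $\WWW^\beta$}

\begin{lemma}\label{threerows}
The class $\TTT^\delta$ has bounded rank-width if and only if $\WWW^\beta$ is bounded. It has bounded linear rank-width if and only if $\Wlin^\beta$ is bounded.
\end{lemma}
\begin{proof}
Given a decomposition of $[1,n]$, replace each leaf by the three vertices of its column in $H^\delta([1,n],3)$. The vertices in the columns of a cluster $A$ give a cut of rank at most $3\lambda_n(A)$, and adding part of one more column increases the rank by at most $2$. This proves both `if' statements.

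Conversely, take a decomposition of $H^\delta([1,n],3)$ of width $r$, and restrict it to the second row, which we identify with $[1,n]$. Fix a cluster of the original decomposition. Call two vertices \emph{equivalent} if they are on the same side of this cut and have the same neighbours on the other side. There are at most $2^{r+1}$ equivalence classes.

We claim that the restricted cluster has at most $4^{r+1}$ boundary links. Otherwise there are boundary links $x<y$ such that $v_{x+1,j}$ is equivalent to $v_{y+1,j}$ for $j=2,3$. For these $j$, if $v_{x,i}$ and $v_{x+1,j}$ are on opposite sides, then they are adjacent if and only if $(x,y+1)\in\beta$. Consider the cyclic sequence
\[v_{x,2},\quad v_{x+1,2},\quad v_{x,1},\quad v_{x+1,3}.\]
Its first consecutive pair crosses the cut, so one of the other three does too, and these two pairs have the same adjacency. But the first pair has adjacency $1-T(x,x+1)$ by \eqref{e2}, while the other three have adjacency $T(x,x+1)$ by \eqref{e1}. This proves the claim.

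The second row differs from the bond-graph only at links. Hence every restricted cluster has $\lambda_n\le r+2\cdot4^{r+1}$. Restriction preserves linearity, so both `only if' statements follow.
\end{proof}

\subsection{Tall grids and $\KKK^\delta$}

\begin{lemma}\label{fullrows}
Let $Q$ be an interval, and let $(A,B)$ be a partition of the vertices of $H^\delta(Q,m)$ with $\rk(A,B)\le r$. Suppose that each part contains more than $2(r+1)|Q|$ vertices of the first column. Then each part contains a whole row, and $\nu(Q)\le r$.
\end{lemma}
\begin{proof}
Fix a link $x$, and suppose that $t$ rows $j$ have $v_{x,j}\in A$ and $v_{x+1,j}\in B$. These vertices give a $t\times t$ submatrix of the cut. It is an identity matrix, a full triangular matrix of ones, or the complement of one of these, so its rank is at least $t-1$. Thus $t\le r+1$, and likewise with $A$ and $B$ exchanged. So at most $2(r+1)|Q|$ rows meet both parts, and each part contains a whole row. By \eqref{e1}, the matrix between two such rows has rank $\nu(Q)$.
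\end{proof}

\begin{lemma}\label{SQ}
For every interval $Q$, there is a finite induced subgraph $S_Q$ of $\PPP^\delta$ that has rank-width at least $\kappa(Q)/2$ and has at most one vertex in each column outside $Q$.
\end{lemma}
\begin{proof}
Choose $n$ so that $T[Q,[1,n]]$ has rank $\kappa(Q)$, and let $m>6(\kappa(Q)+1)|Q|$. Let $S_Q$ consist of $H^\delta(Q,m)$ together with the vertices $v_{y,m+1}$ for $y\le n$.

Take a decomposition of width $r$, where we may assume that $r\le\kappa(Q)$. By Observation~\ref{balanced} and Lemma~\ref{fullrows}, there is a cluster $A$ such that both $A$ and its complement $B$ contain a whole row of $H^\delta(Q,m)$. Comparing the row in $A$ with the vertices $v_{y,m+1}\in B$, we see from \eqref{e1} that the corresponding columns of $T[Q,[1,n]]$ have rank at most $r$. The same holds for the vertices $v_{y,m+1}\in A$. Hence $\kappa(Q)\le2r$.
\end{proof}

In the other direction, the row-by-row construction of~\cite{bc2} takes the following form.

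\begin{lemma}\label{rowbyrow}
Order a finite set $X\subseteq C_Q$ by rows from the bottom, and within each row from the left. Then every initial segment $Y$ satisfies $\rk(Y,X\setminus Y)\le\kappa(Q)+1$.
\end{lemma}
\begin{proof}
The adjacency of $v_{x,j}\in Y$ and $v_{y,k}\in X\setminus Y$ is $T(x,y)$ unless $k=j$ and $y=x+1$. There is at most one such pair.
\end{proof}

These two lemmas give a short proof of the criterion for unboundedness in~\cite{bc2}.

\begin{cor}[Brignall and Cocks]\label{unb}
If $\NNN^\delta$ is unbounded then $\GGG^\delta$ has unbounded clique-width. Otherwise $\GGG^\delta$ has bounded linear clique-width.
\end{cor}

\section{$\GGG^\delta$ classes that are minimal}\label{minimal}

\subsection{Veins and bands}

We first cut an occurrence of a forbidden factor into a left part and a right part. This is the purpose of the veins and slices of~\cite{bc2}. We give a self-contained version that uses horizontal bands.

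\begin{lemma}\label{cut}
Let $J$ be an interval of $k\ge2$ columns, and let $X\subseteq C_J$ be a finite set inducing an $H^\delta(J,k)$-free graph. Then $X$ has a partition $(L,R)$ with $\rk(L,R)\le2k^2$ such that its vertices in the first column of $J$ lie in $L$ and those in the last column lie in $R$.
\end{lemma}
\begin{proof}
A \emph{vein} is a subset $\{v_{x,r_x}:x\in J\}$ of $X$ with $r_{x+1}=r_x$ at matching links and $r_{x+1}\le r_x$ at chain links. A vein has the same adjacencies as a row. By \eqref{e1}, $k$ veins lying in pairwise disjoint intervals of rows would therefore induce $H^\delta(J,k)$.

Put $h_0=0$ and, for as long as possible, let $h_i$ be least such that the rows $(h_{i-1},h_i]$ contain a vein. The process stops at some $h_b$ with $b<k$. Divide the rows into at most $2k-1$ \emph{bands}: the single rows $h_1,\dots,h_b$, and the intervals $(h_{i-1},h_i)$ and $(h_b,\infty)$, which contain no vein.

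We partition each band so that, within it, the adjacency between $L\cap C_x$ and $R\cap C_y$ is constant for all $x$ and $y$. The same holds between different bands by \eqref{e1}. Vertices of $L$ in the same band and column then have the same neighbours in $R$, which gives the bound. In a single row, put the vertex in the first column (if there is one) in $L$, and the rest in $R$.

Now take a band with no vein. Cut $J$ at its chain links into intervals $J^0,\dots,J^s$, from left to right. Put $t_0=\infty$. Let $t_{i+1}$ be the highest row $j\le t_i$ of the band such that $v_{x,j}\in X$ for all $x\in J^i$, or $0$ if there is none. Since there is no vein, $t_{s+1}=0$. For $x\in J^i$, put the vertex $v_{x,j}$ of the band in $L$ if
\[j\le t_{i+1},\qquad\text{or}\qquad j\le t_i\ \text{ and }\ v_{y,j}\in X\text{ for all }y\in J^i\text{ with }y\le x.\]
Put it in $R$ otherwise.

In the first column of $J^i$, the vertices of $L$ are those with $j\le t_i$. In the last column they are those with $j\le t_{i+1}$. This gives the conditions on the end columns of $J$. It also shows that the two columns of a chain link are divided at the same height, with $L$ below $R$, so the adjacency there is constant by \eqref{e1}. At a matching link, two vertices of $X$ in the same row are on the same side, so the adjacency is again constant. For equal or non-consecutive columns there is nothing to check.
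\end{proof}

\subsection{Panel construction}

As in~\cite{bc2}, the cuts of Lemma~\ref{cut} divide a graph into panels. We assemble the panels along a decomposition of the columns, rather than from left to right.

\begin{prop}\label{suff}
Suppose that $\NNN^\delta$ is unbounded and $\delta$ is $\KKK$-bounded recurrent. If $\WWW^\beta$ is bounded, then every proper hereditary subclass of $\GGG^\delta$ has bounded rank-width. If $\Wlin^\beta$ is bounded, then every such subclass has bounded linear rank-width.
\end{prop}
\begin{proof}
The subclass omits $F=H^\delta([1,k],k)$ for some $k\ge2$. Let $f=T[[1,k],[1,k]]$, and let $K$ bound $\kappa(Q)$ over the intervals avoiding $f$. Let $w$ bound $\WWW^\beta$, or $\Wlin^\beta$ in the linear case.

Put $J_0=\emptyset$, and let $J_i$ be the leftmost occurrence of $f$ lying entirely to the right of $J_{i-1}$. These exist by recurrence. Let $I_i$ consist of the columns after $J_{i-1}$ and before $J_i$, and put $Q_i=J_{i-1}\cup I_i\cup J_i$. Since $I_i$ avoids $f$, we have $\kappa(Q_i)\le K+2k$.

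Let $X$ be a finite set inducing an $F$-free graph, and choose $p$ so that $X$ lies to the left of $J_p$. Apply Lemma~\ref{cut} to each $X\cap C_{J_i}$ to obtain $(L_i,R_i)$, and put $L_0=R_0=\emptyset$. The \emph{panels}
\[P_i=R_{i-1}\cup(X\cap C_{I_i})\cup L_i\subseteq C_{Q_i}\qquad(1\le i\le p)\]
partition $X$. The conditions on end columns in Lemma~\ref{cut} give the following property.
\begin{itemize}
\item[($*$)] If two vertices of different panels are in equal or consecutive columns, then for some $i$ one is in $L_i$ and the other is in $R_i$.
\end{itemize}
Thus the adjacency matrix between $P_i$ and $X\setminus P_i$ is given by $T$, except on the blocks $L_i\times R_i$ and $R_{i-1}\times L_{i-1}$. On each of these blocks the difference has rank at most $2k^2+k$. Hence
\begin{equation}\label{epanel}
\rk(P_i,X\setminus P_i)\le d:=K+4k+4k^2.
\end{equation}

Let $n=\max J_p$, and take a decomposition of $[1,n]$ whose clusters have $\lambda_n\le w$. Restrict it to the columns $x_i=\max J_i$ for which $P_i\ne\emptyset$. Replace each leaf $x_i$ by the row-by-row linear decomposition of $P_i$. We bound the width of the resulting decomposition of $X$.

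First consider a union of panels $U=\bigcup\{P_i:x_i\in A\}$, where $A$ is a cluster of the decomposition of $[1,n]$. Call $P_i$ \emph{split} if $Q_i$ contains a boundary link of $A$. Each link lies in at most two of the $Q_i$, so at most $2w$ panels are split. If $P_i$ is not split, then $Q_i$ lies entirely in $A$ or entirely outside it. Consecutive intervals $Q_i$ overlap, so unsplit panels on opposite sides are not consecutive. By ($*$), the adjacency between them is given by the bonds between $A$ and its complement. Together with \eqref{epanel}, this gives
\[\rk(U,X\setminus U)\le w+2wd.\]

Every other cluster is a singleton or an initial segment $Y$ of a panel. For such a $Y$, Lemma~\ref{rowbyrow} and \eqref{epanel} give $\rk(Y,X\setminus Y)\le(K+2k+1)+d\le2d$. This bounds the rank-width.

In the linear case, list the panels in the order of the columns $x_i$, and list each panel row by row. Every initial segment has the form $U\cup Y$ with $U$ and $Y$ as above. Its cut therefore has rank at most $w+2wd+2d$.
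\end{proof}

\subsection{Embedding one grid in another}

To prove necessity we must show that a subgraph whose columns avoid a factor also omits some graph of $\GGG^\delta$. This needs care, because a grid may embed in $\PPP^\delta$ in unexpected ways. In this subsection $\delta'$ is a second triple, with two-row matrix $T'$ and corresponding rank function $\nu'$. The propagation step in Case~1 below was used by Duron, M\"ahlmann and Toru\'nczyk~\cite[Section~3]{dmt} for embeddings that preserve a labelling of the end columns. Here the bound on $\WWW^\beta$ takes the place of the labels.

\begin{lemma}\label{walk}
Suppose that $\WWW^\beta$ is bounded by $w$ and that $\nu'([1,n])>w$. Then there is an $m$ such that every embedding of $H^{\delta'}([1,n],m)$ in $\PPP^\delta$ gives a map $\phi:[1,n]\to\N$ with the following properties.
\begin{enumerate}[(i)]
\item $|\phi(x+1)-\phi(x)|=1$ for $x<n$, and each column $\phi(x)$ contains at least two vertices of the image.
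\item Either $T'(x,y)=T(\phi(x),\phi(y))$ for all $x,y$, or $T'(x,y)=T(\phi(y),\phi(x))$ for all $x,y$.
\item If $\phi$ \emph{turns} at $x$, meaning that $\phi(x-1)=\phi(x+1)$, then links $x-1$ and $x$ of $\delta'$ are chain links.
\end{enumerate}
\end{lemma}
\begin{proof}
We call the embedded grid the \emph{source} and $\PPP^\delta$ the \emph{target}. Deleting source rows leaves a grid of the same kind. Put $t=2^n(16n^2+2)$ and $m=6(w+1)n(t+1)$. We use two facts that are immediate from the definition of the edges.
\begin{itemize}
\item[(A)] If $|x-y|=1$ and $i<j<k$, then $v_{y,j}$ has both a neighbour and a non-neighbour among $v_{x,i},v_{x,j},v_{x,k}$.
\item[(B)] Suppose that a vertex outside a finite set $Z\subseteq C_z$ has both a neighbour and a non-neighbour in $Z$. Then it is in column $z\pm1$, and its row lies weakly between the lowest and highest rows of $Z$.
\end{itemize}

\emph{Case 1: some source column has $t$ vertices in one target column.} Keep only the corresponding $t$ source rows. Suppose that $u$ rows remain and that source column $x$ is mapped into target column $z$. Let $y=x\pm1$. By (A) and (B), at least $u-2$ vertices of source column $y$ are mapped into columns $z\pm1$. So we may keep at least $(u-2)/2$ rows on which column $y$ is mapped into just one of these columns. After $n-1$ such steps, at least $16n^2$ rows remain and every source column $x$ is mapped into a single column $\phi(x)$. This gives (i).

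Let $r(x,j)$ be the target row of $v_{x,j}$. By the Erd\H{o}s--Szekeres theorem we may keep $4n$ source rows, renumbered $1,\dots,4n$, on which $r(1,j)$ is strictly monotone. By (A) and (B), $r(x+1,j)$ lies between the least and greatest of $r(x,j-1)$, $r(x,j)$ and $r(x,j+1)$. By induction, $r(x,j)$ lies between $r(1,j-x+1)$ and $r(1,j+x-1)$ whenever $x\le j\le4n-x+1$. Thus the image of source row $n$ lies entirely below, or entirely above, the image of source row $3n$. Applying \eqref{e1} to these two rows gives (ii).

Suppose that $\phi$ turns at $x$ and that the target link $\{\phi(x),\phi(x+1)\}$ is a matching link, with letter $a\in\{0,1\}$. By (ii), source links $x-1$ and $x$ also have letter $a$. Then $v_{x,1}$ has adjacency $1-a$ to both $v_{x-1,1}$ and $v_{x+1,1}$. But its image has adjacency $1-a$ to only one vertex of column $\phi(x+1)$, a contradiction. So the target link is a chain link, and (iii) follows from (ii) and \eqref{e3}.

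\emph{Case 2: every source column has fewer than $t$ vertices in each target column.} We show that this is impossible. Choose $N$ so that the image lies in the columns $[1,N]$, and take a decomposition of $[1,N]$ whose clusters have $\lambda_N\le w$. Weight each target column by the number of vertices it receives from the first source column. Observation~\ref{balanced} gives a cluster $A$ of weight between $m/3$ and $2m/3$.

The boundary links of $A$ involve at most $2w$ columns, and these contain at most $2wnt$ vertices of the image. Delete the source rows of those vertices. Partition the remaining grid according to whether a vertex is mapped into $C_A$. The adjacency across this partition is given by the bonds, so it has rank at most $w$. Each part has at least $m/3-2wnt>2(w+1)n$ vertices of the first source column. Lemma~\ref{fullrows} now gives $\nu'([1,n])\le w$, a contradiction.
\end{proof}

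Let $\Gamma$ be the group of order four that acts on square matrices by transposition and by simultaneous reversal of the row and column orders.

\begin{lemma}\label{straight}
Suppose that $\WWW^\beta$ is bounded, $\NNN^{\delta'}$ is unbounded and $\delta'$ does not fold. For every $a\in\N$ there is an $F\in\GGG^{\delta'}$ with the following property. For each embedding of $F$ in $\PPP^\delta$, there is an interval $I$ of columns, each containing at least two vertices of the image, such that
\[T[I,I]=h\big(T'[[1,a],[1,a]]\big)\qquad\text{for some }h\in\Gamma.\]
\end{lemma}
\begin{proof}
Choose $n\ge2a$ large enough for Lemma~\ref{walk} to apply. If $\delta'$ has a chain link, also require that \eqref{efold} fails in $\delta'$ for some $y,z\le n$. Let $F$ be the grid given by that lemma, and let $\phi$ be the map arising from an embedding. If $\phi$ is monotone on $[1,a]$, we take $I=\phi([1,a])$. So suppose that $\phi$ turns at some $c<a$.

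We show that $\phi(c-i)=\phi(c+i)$ for $0\le i\le c-1$. This holds for $i=0,1$. Suppose that it holds for $i-1$ and $i$, where $1\le i\le c-2$. By (ii), within $[1,n]$ the indices $c-i$ and $c+i$ have equal rows and equal columns in $T'$. Since $c-i-1$ and $c+i$ are not consecutive, \eqref{e3} shows that link $c-i-1$ is a matching link. Similarly, link $c+i$ is a matching link. By (iii), $\phi$ turns at neither $c-i$ nor $c+i$. Therefore
\[\phi(c-i-1)=2\phi(c-i)-\phi(c-i+1)=2\phi(c+i)-\phi(c+i-1)=\phi(c+i+1),\]
which completes the induction.

Along the way we found that links $1,\dots,c-2$ are matching links. Link $c-1$ is a chain link by (iii), so it is the first one. We also have $\phi(\pi(y))=\phi(y)$ for all $y\le n$. By (ii), \eqref{efold} holds in $\delta'$ for all $y,z\le n$, contrary to the choice of $n$.
\end{proof}

\subsection{When $\GGG^\delta$ is minimal}

\begin{prop}\label{nec}
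If $\GGG^\delta$ is minimal, $\WWW^\beta$ is bounded and $\delta$ does not fold, then $\delta$ is $\KKK$-bounded recurrent.
\end{prop}
\begin{proof}
Fix a factor $f$, and let $\Sigma=\{g\in\Gamma: g(f)\text{ is a factor of }\delta\}$. Choose $a$ so that $g(f)$ occurs in $[1,a]$ for every $g\in\Sigma$. By Corollary~\ref{unb}, $\NNN^\delta$ is unbounded, so we may take $F\in\GGG^\delta$ from Lemma~\ref{straight} with $\delta'=\delta$.

Let $Q$ be an interval avoiding $f$, and suppose that $F$ embeds in the graph $S_Q$ of Lemma~\ref{SQ}. Only the columns in $Q$ contain two vertices of $S_Q$, so the resulting interval $I$ is contained in $Q$. Thus, for some $h\in\Gamma$, the factor $hg(f)$ occurs in $Q$ for every $g\in\Sigma$. In particular $h\Sigma\subseteq\Sigma$, and so $h\Sigma=\Sigma$. Since $\Sigma$ contains the identity, $f$ occurs in $Q$, a contradiction.

Hence all these graphs $S_Q$ belong to the proper subclass of $F$-free graphs. By minimality they have bounded rank-width, and Lemma~\ref{SQ} then bounds $\kappa(Q)$.
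\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
For a triple $\delta=(\alpha,\beta,\gamma)$, consider the conditions
\begin{enumerate}[(a)]
\item $\NNN^\delta$ is unbounded,
\item $\bar\delta$ is $\KKK$-bounded recurrent, and
\item $\WWW^\beta$ is bounded.
\end{enumerate}
These three conditions hold if and only if $\GGG^\delta$ is minimal of unbounded clique-width and $\delta$ is not flat. With $\Wlin^\beta$ in place of $\WWW^\beta$, they hold if and only if $\GGG^\delta$ is minimal of unbounded linear clique-width and $\delta$ is not flat.
\end{thm}
\begin{proof}
Recall that $\GGG^{\bar\delta}=\GGG^\delta$, that $\bar\delta$ does not fold, and that (a) and (c) are unaffected by passing to $\bar\delta$.

If (a)--(c) hold, then $\GGG^\delta$ is minimal by Corollary~\ref{unb} and Proposition~\ref{suff} applied to $\bar\delta$. By Lemma~\ref{threerows}, $\TTT^\delta$ has bounded clique-width, so $\delta$ is not flat. The same argument applies in the linear case.

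Conversely, suppose that $\GGG^\delta$ is minimal and $\delta$ is not flat. Corollary~\ref{unb} gives (a). The class $\TTT^\delta$ is a proper subclass, so Lemma~\ref{threerows} gives (c). Proposition~\ref{nec} applied to $\bar\delta$ gives (b).

In the linear case, Corollary~\ref{unb} again gives (a), and Lemma~\ref{threerows} bounds $\Wlin^\beta$. By (a), the clique-width of $\GGG^\delta$ is unbounded. So $\GGG^\delta$ is also minimal of unbounded clique-width, and (b) follows as before.
\end{proof}

Our first corollary contains the main theorem of~\cite{bc2} and identifies the part of the conjecture that survives.

\begin{cor}\label{cor-M}
If $\WWW^\beta$ is bounded, then $\GGG^\delta$ is minimal if and only if (a) and (b) hold. If $\MMM^\beta$ is bounded, then $\GGG^\delta$ is minimal if and only if $\bar\delta\in\Delta_{min}$, and it is then also minimal of unbounded linear clique-width.
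\end{cor}
\begin{proof}
If $\WWW^\beta$ is bounded and $\GGG^\delta$ is minimal, then $\delta$ is not flat by Lemma~\ref{threerows}. This gives the first statement.

Suppose that $\MMM^\beta$ is bounded by $M$. Then $\Wlin^\beta$ is bounded. For an interval $Q$, the columns of $T[Q,\N]$ to the right of $Q$ agree with the bonds except in one entry, so they have rank at most $M+1$. The same holds on the left. Hence $\nu(Q)\le\kappa(Q)\le\nu(Q)+2M+2$. Given (a), the two recurrence conditions are therefore equivalent, both for $\delta$ and for $\bar\delta$.
\end{proof}

Condition (c) depends only on the class, and not on the triple chosen to define it.

\begin{cor}\label{invariant}
If $\GGG^{\delta'}\subseteq\GGG^\delta$, $\NNN^{\delta'}$ is unbounded and $\WWW^\beta$ is bounded, then $\WWW^{\beta'}$ is bounded.
\end{cor}
\begin{proof}
By Lemma~\ref{fold} we may assume that $\delta'$ does not fold. By Lemma~\ref{straight}, for every $a$ the bonds of $\delta'$ on $[1,a]$ agree, up to reversal, with those of $\delta$ on some interval. Restricting a decomposition to that interval gives $\WWW^{\beta'}(a)\le\sup_n\WWW^\beta(n)$.
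\end{proof}

Finally, we give two tests for flatness.

\begin{prop}\label{notflat}
Let $\delta$ be flat, with $\NNN^\delta$ unbounded.
\begin{enumerate}[(i)]
\item The bond-graph contains $K_{t,t}$ as a subgraph for every $t$.
\item If every link is a chain link, then $\GGG^\delta=\BBB^\beta$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Some entry of $T$ is $1$. By \eqref{e1}, $\PPP^\delta$ contains $K_{12t,12t}$ as a subgraph, and by flatness so do its first three rows. Each side of this subgraph meets at least $4t$ columns. Choose $t$ columns meeting one side. At least $t$ columns meeting the other side are neither equal nor consecutive to a chosen column. These are bonded to all the chosen columns.

(ii) Let $n,k\ge2$, and embed $H^\delta([1,n],9n^2k)$ in the first three rows. Say that two source rows \emph{conflict} if their images use equal or consecutive columns. Each row conflicts with at most $9n$ rows, counting itself. So we can keep $nk$ rows with no conflicts between them, and renumber them $1,\dots,nk$. The vertices $v_{x,nj-x+1}$, for $x\le n$ and $j\le k$, lie in distinct rows. Since every link is a chain link, they induce $H^\delta([1,n],k)$. Their images lie in distinct, pairwise non-consecutive columns, so this grid belongs to $\BBB^\beta$.
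\end{proof}

Thus, unless the clique-width of $\GGG^\delta$ is bounded, Theorem~\ref{main} decides minimality whenever the bond-graph omits some $K_{t,t}$ as a subgraph. It also does so whenever $\alpha$ is a word over $\{2,3\}$ and the bond-graph has bounded clique-width.

\section{Examples of new minimal classes}\label{examples}

\subsection{Minimal classes containing a given class}

\begin{thm}\label{universal}
Every class $\DDD$ of bounded clique-width is contained in a minimal class $\GGG^\delta$ with $\delta$ almost periodic. Consequently, a hereditary class has bounded clique-width if and only if it is a proper subclass of a minimal class.
\end{thm}
\begin{proof}
Let $D_1,D_2,\dots$ be a sequence of non-empty graphs, all of rank-width at most some $r\ge1$, that includes every non-empty member of $\DDD$. We define blocks of columns with bonds. The block $W_0$ is a single column. Given $W_{i-1}$, take a decomposition of $D_i$ of width at most $r$. List the vertices of $D_i$ as $u_1,\dots,u_s$ in leaf order, so that every cluster is an interval of the list. Put
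\[W_i=W_{i-1}\,u_1\,W_{i-1}\,u_2\cdots W_{i-1}\,u_s\,W_{i-1},\]
where each $u_a$ is one column. Each copy of $W_{i-1}$ keeps its own bonds, and the only other bonds are the edges of $D_i$. Since $W_{i-1}$ is a prefix of $W_i$, these blocks define a bond set $\beta$. Let $\delta=(2^\infty,\beta,0^\infty)$. The columns $u_a$ in a single row induce $D_i$, so $\DDD\subseteq\GGG^\delta$.

Condition (a) holds because every link is a chain link. For each $i$, the triple consists of copies of $W_i$ separated by single columns. Hence it is almost periodic, and (b) holds.

For (c), decompose $W_i$ recursively. Join each $u_a$ to the copy of $W_{i-1}$ before it, arrange these $s$ groups according to the decomposition of $D_i$, and join the last copy at the root. Every cluster is an interval, and so has at most two boundary links. No bond leaves a copy of $W_{i-1}$, so by induction every cluster has rank at most $r$ in the bond-graph. Thus $\WWW^\beta\le r+2$, and $\GGG^\delta$ is minimal by Theorem~\ref{main}.
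\end{proof}

The cographs have bounded clique-width and unbounded linear clique-width~\cite{gw}. Taking them as $\DDD$ gives the following.

\begin{cor}
There is a minimal class $\GGG^\delta$ that is not minimal of unbounded linear clique-width. It is not equal to $\GGG^{\delta'}$ for any $\delta'\in\Delta_{min}$.
\end{cor}

\subsection{Flat triples}

Let $q(x)$ be the largest power of $2$ dividing $x$. The \emph{power graphs}~\cite{lrz} are the finite induced subgraphs of the graph on $\N$ in which distinct $x$ and $y$ are adjacent if $|x-y|=1$ or $q(x)=q(y)$. They form a minimal class~\cite[Proposition~6.1]{ds}.

\begin{prop}
Let $\delta=(0^\infty,\{(x,y):x\ne y,\ q(x)=q(y)\},1^\infty)$. Then $\delta$ is flat and $\GGG^\delta$ is the class of power graphs.
\end{prop}
\begin{proof}
The first row of $\PPP^\delta$ is the graph on $\N$ just defined. Let $N>n+1$ be a power of $2$. For $x\le n$ we have $q(x+jN)=q(x)$, and two numbers of this form are consecutive only if they have the same $j$. So $v_{x,j}\mapsto x+jN$ embeds $H^\delta([1,n],m)$ in the first row.
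\end{proof}

The next family has bonds that depend only on $|x-y|$. Write $\|z\|$ for the distance from $z$ to the nearest integer. The graphs in this family are unit circular-arc graphs. Hlin\v{e}n\'y, Pokr\'yvka and Roy~\cite{hpr} used such graphs to obtain classes of bounded diameter and unbounded clique-width.

\begin{prop}
Let $\theta\in(0,1/2)$ be irrational, let $\beta=\{(x,y):|x-y|>1,\ \|(x-y)\theta\|<\theta\}$, and let $\delta=(2^\infty,\beta,1^\infty)$. Then $\delta$ is flat, $\GGG^\delta=\BBB^\beta$, and this class is minimal of both unbounded clique-width and unbounded linear clique-width.
\end{prop}
\begin{proof}
Every link is a chain link, so the clique-width is unbounded. Let $U$ be the graph on the circle $\mathbb{R}/\mathbb{Z}$ in which distinct points $s$ and $t$ are adjacent if $\|s-t\|<\theta$.

Fix $F=H^\delta([1,n],m)$, and place $v_{x,j}$ at $x\theta+(2j-x)\varepsilon$ for a small $\varepsilon>0$. The distance from $v_{x,j}$ to $v_{x+1,k}$ is $\theta+(2(k-j)-1)\varepsilon$, which is less than $\theta$ if $j\ge k$ and greater otherwise. If $|x-y|>1$, then $\|(x-y)\theta\|$ is neither $0$ nor $\theta$. So for small $\varepsilon$ we obtain a copy of $F$ in $U$ in which no distance equals $\theta$. This copy survives small perturbations. Hence there is an $\eta>0$ such that any set meeting every open arc of length $\eta$ contains a copy of $F$.

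The points $x\theta$ with $x$ even are dense. The graph they induce is the bond-graph on the even numbers, which also lies in the first row of $\PPP^\delta$. It follows that $\delta$ is flat, that $\GGG^\delta=\BBB^\beta$, and that every graph in the class is induced by a finite subset $X$ of $U$.

Suppose that $X$ is $F$-free. Then $X$ misses an open arc $I$ of length $\eta$. There is an $N$, depending only on $\theta$ and $\eta$, such that for every $s$ one of the points $s-\theta,\dots,s-N\theta$ lies in $I$. For $s\notin I$, let $b(s)$ be the first such point. Order $X$ by the position of $b(s)$ along $I$, breaking ties arbitrarily. At most $N$ points share a value of $b$. So each initial segment differs in at most $N$ points from $X\cap A_c$ for some $c\in I$, where
\[A_c=\{s\notin I: b(s)<c\}.\]

The set $A_c$ is a Boolean combination of $2N+1$ arcs, so it is a union of at most $8N+4$ open arcs and single points. Suppose that $t\in X\setminus A_c$ is adjacent to exactly one of two points in the same one of these arcs. Then that arc contains a point $u=t\pm\theta$. Neither $u$ nor $t$ is in $I$, so $b(u)=b(t)$. This contradicts $t\notin A_c$. Hence the linear rank-width of $U[X]$ is at most $9N+4$.
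\end{proof}

In both examples $\WWW^\beta$, and hence $\MMM^\beta$, is unbounded by Lemma~\ref{threerows}. By Corollary~\ref{invariant}, none of these classes is defined by any triple satisfying (c).

\subsection{The recurrence condition}

The fold in condition (b) cannot be ignored. The triple $\delta=(2(30)^\infty,\emptyset,0^\infty)$ folds with $c=2$, and $\bar\delta=((30)^\infty,\emptyset,0^\infty)$ belongs to $\Delta_{min}$. So $\GGG^\delta$ is minimal although the letter $2$ occurs only once. The assertion in \cite[Theorem~1.1(d)]{bc1} and \cite[Section~4]{bc2} that minimality forces recurrence therefore needs this small correction.

Nor can $\KKK$ be replaced by $\NNN$ in (b). Take $\alpha=\gamma=0^\infty$, and let $W_0$ consist of three columns with the first bonded to the third. Put
\[W_i=W_{i-1}\,Z_i\,W_{i-1}\,Z_i'\,W_{i-1},\]
where $Z_i$ and $Z_i'$ each have $i$ columns. The only new bonds join the $a$-th column of $Z_i$ to the $a$-th last column of $Z_i'$, for $1\le a\le i$. The copies of $W_0$ make $\NNN^\delta$ unbounded. An interval avoiding $W_i$ has at most $2|W_i|$ columns outside a single stretch with no internal bonds, so $\delta$ is $\NNN$-bounded recurrent. To decompose $W_i$, start with the middle copy of $W_{i-1}$, add columns alternately on the left and the right, and then attach the two outer copies. This shows that $\WWW^\beta\le3$. However, $Z_i$ avoids $W_0$ and $\KKK^\delta(Z_i)=i$. So $\GGG^\delta$ is not minimal, by Corollary~\ref{cor-M}.

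\section{Concluding remarks}\label{conclude}

Theorem~\ref{main} leaves one case open. If $\delta$ is flat and $\WWW^\beta$ is unbounded, then minimality of $\GGG^\delta$ is a question about the three-row class $\TTT^\delta$, and we have no general criterion for it. The rotation classes show that even the bond-graph may have unbounded clique-width in this case. A natural next step is to classify the minimal classes whose bonds depend only on $|x-y|$.

Since the power graphs belong to the framework, so does every minimal class that we know of. Is every minimal hereditary class of unbounded clique-width equal to $\GGG^\delta$ for some triple $\delta$?

\begin{thebibliography}{99}\small

\bibitem{abbt} B. Alecu, \'E. Bonnet, P. Bureo Villafana and N. Trotignon. Every graph is essential to large treewidth. arXiv:2502.14775, 2025.

\bibitem{abls} A. Atminas, R. Brignall, V. Lozin and J. Stacho. Minimal classes of graphs of unbounded clique-width defined by finitely many forbidden induced subgraphs. \emph{Discrete Appl. Math.} 295:57--69, 2021.

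\bibitem{bc1} R. Brignall and D. Cocks. Uncountably many minimal hereditary classes of graphs of unbounded clique-width. \emph{Electron. J. Combin.} 29(1):P1.63, 2022.

\bibitem{bc2} R. Brignall and D. Cocks. A framework for minimal hereditary classes of graphs of unbounded clique-width. \emph{SIAM J. Discrete Math.} 37(4):2558--2584, 2023. arXiv:2203.15446.

\bibitem{collins} A. Collins, J. Foniok, N. Korpelainen, V. Lozin and V. Zamaraev. Infinitely many minimal classes of graphs of unbounded clique-width. \emph{Discrete Appl. Math.} 248:145--152, 2018.

\bibitem{ds} A. Dawar and A. Sankaran. MSO undecidability for hereditary classes of unbounded clique-width. \emph{CSL 2022}. Full version arXiv:2011.02894.

\bibitem{dmt} J. Duron, N. M\"ahlmann and S. Toru\'nczyk. Hereditary 2-WQO graph classes have bounded clique-width. arXiv:2607.10939, 2026.

\bibitem{ganian} R. Ganian. Thread graphs, linear rank-width and their algorithmic applications. \emph{IWOCA 2010}, LNCS 6460, 38--42, 2011.

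\bibitem{gw} F. Gurski and E. Wanke. On the relationship between NLC-width and linear NLC-width. \emph{Theoret. Comput. Sci.} 347:76--89, 2005.

\bibitem{hpr} P. Hlin\v{e}n\'y, F. Pokr\'yvka and B. Roy. FO model checking of geometric graphs. arXiv:1709.03701, 2017.

\bibitem{lozin} V. Lozin. Minimal classes of graphs of unbounded clique-width. \emph{Ann. Comb.} 15(4):707--722, 2011.

\bibitem{lrz} V. Lozin, I. Razgon and V. Zamaraev. Well-quasi-ordering versus clique-width. \emph{J. Combin. Theory Ser. B} 130:1--18, 2018.

\bibitem{os} S. Oum and P. Seymour. Approximating clique-width and branch-width. \emph{J. Combin. Theory Ser. B} 96(4):514--528, 2006.

\end{thebibliography}

\end{document}
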